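\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{On the growth of the Hilbert monomial number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every large $m$ there is a planar polynomial vector field with $m$ monomials and at least $m^{c\ln\ln m/\ln\ln\ln m}$ hyperbolic limit cycles, where $c>0$ is an absolute constant.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}\label{Sec1}

The second part of Hilbert's 16th problem concerns the supremum $\mathcal{H}(n)$ of the number of limit cycles of planar polynomial vector fields of degree $n$. For three decades the best lower bounds had the order $n^2\ln n$ found by Christopher and Lloyd \cite{CL}. This changed in 2026. Lundberg \cite{Lun} proved that $\mathcal{H}(n)\geqslant\lfloor n/12\rfloor^4$ for $n\geqslant24$, superpolynomial growth was announced in \cite{Ger}, and the finiteness of $\mathcal{H}(n)$ was announced in \cite{OAI1}.

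One may also measure a vector field $X=(P,Q)$ by its number of monomials, that is, the number of monomials of $P$ plus that of $Q$. The \emph{Hilbert monomial number} $\mathcal{H}^M(m)$ is the supremum of the number of limit cycles of planar polynomial vector fields with $m$ monomials and arbitrary degree. Questions of this kind appear in the work of Boros and Hofbauer \cite{BH}. Buzzi, Carvalho and Gasull \cite{BCG} obtained a lower bound of order $m\ln m$ along a sequence of values of $m$, and the main theorem of Gasull and Santana \cite{GS} states that
\[
\mathcal{H}^M(m)\geqslant\tfrac12m^2-3m-8,\qquad m\geqslant9.
\]

A vector field of degree $n$ has at most $(n+1)(n+2)$ monomials. With this count Lundberg's theorem gives again the order $m^2$, while superpolynomial growth of $\mathcal{H}$ passes to $\mathcal{H}^M$. The only explicit superpolynomial rate available to us comes from Frijio's disproof of the $\tau$-conjecture for Newton polygons \cite{Fri}. He writes the truncated theta series
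\begin{equation}\label{theta}
\Theta_n(T,Y)=\sum_{a=0}^{2^n-1}(-1)^aY^{a^2}T^a,
\end{equation}
which has $2^n-1$ positive roots for $Y=1/4$, as a sum of products of sparse polynomials of total size $\exp\big(O(n/(\ln n)^{1/4})\big)$. Turning these roots into limit cycles, for instance by Proposition~\ref{Prop3} below, gives $\mathcal{H}^M(m)\geqslant m^{c(\ln\ln m)^{1/4}}$. We know \cite{Ger} only through \cite{Fri}, where its construction is described as related, and we make no claim about its rate.

Our first main result raises the power of $\ln\ln m$ from $1/4$ to $1-o(1)$. See Table~\ref{Table1}.

\begin{theorem}\label{Main1}
There is $c>0$ such that, for every sufficiently large $m$,
\[
\mathcal{H}^M(m)\geqslant m^{\,c\,\frac{\ln\ln m}{\ln\ln\ln m}}.
\]
\end{theorem}

\begin{table}[h]
\caption{Lower bounds for $\mathcal{H}^M(m)$, for large $m$.}\label{Table1}
\renewcommand{\arraystretch}{1.3}
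\begin{tabular}{l c}
\hline
Source & Lower bound \\
\hline
Gasull and Santana \cite{GS} & $\frac12m^2-3m-8$ \\
Frijio \cite{Fri}, with Proposition~\ref{Prop3} & $m^{c(\ln\ln m)^{1/4}}$ \\
Theorem~\ref{Main1} & $m^{c\ln\ln m/\ln\ln\ln m}$ \\
\hline
\end{tabular}
\end{table}

The proof gives $c=10^{-4}$. The statement is asymptotic and says nothing about small values of $m$. It follows from a more precise result.

\begin{theorem}\label{Main2}
For every sufficiently large $n$ there is a polynomial vector field of the form
\begin{equation}\label{Kol}
\dot x=x\,f(x^2,y^2),\qquad \dot y=y\,g(x^2,y^2),
\end{equation}
with at most $\exp(4000\,n\ln\ln n/\ln n)$ monomials and at least $2^n-1$ nested hyperbolic limit cycles in each open quadrant.
\end{theorem}

Let us describe where the gain comes from. Throughout the paper we set
\[
\gamma_n=\sqrt{\frac{\ln n}{\ln\ln n}}.
\]
We first write $\Theta_n$ as the constant term, with respect to an auxiliary variable $Z$, of an expression of size $\exp(O(n/\gamma_n^2))$ and of degree $\exp(O(n/\gamma_n))$ in $Z$. Extracting this term by interpolation costs as many summands as the degree, and leads only to the square root of the exponent in Theorem~\ref{Main1}. Instead, we extract it by integrating along the periodic orbits of a center. The weight needed for this is a Gaussian, which the curvature of the orbits supplies, multiplied by a second series $\Theta_{n'}$ with $n'=O(n/\gamma_n)$. Since $\Theta_{n'}$ can be compressed in its turn, the factor $\gamma_n$ is gained twice.

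This use of the Melnikov integral is the new point of the paper. The algebraic compression is not ours. Lemmas~\ref{Lemma1} and~\ref{Lemma2} and the initial network in Proposition~\ref{Prop1} are adapted from \cite{Fri}, which points to \cite[Appendix B]{Cla} for a related decomposition and to \cite{OAI2} as an inspiration. We prove them in full, because we need the constant term form and a sharper count of monomials. Localization by high powers and the passage from real exponents to a polynomial system in four quadrants are used in \cite{GS}. Weighting a Melnikov integral by the speed of the unperturbed flow is used in \cite{GPT,DMT,Lun}.

Section~\ref{Sec2} collects two preliminary results. The theorems are proved in Section~\ref{Sec3}, and Section~\ref{Sec4} discusses what remains open.

\section{The Poincar\'e--Pontryagin Theorem and a separation identity}\label{Sec2}

Let $P$ and $Q$ be real analytic functions on $\mathbb{R}^2$, with $Q>0$ on an open annulus centered at the origin, and consider
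\begin{equation}\label{sys}
\dot u=-vQ+\varepsilon uP,\qquad \dot v=uQ+\varepsilon vP.
\end{equation}
In polar coordinates this is $d\rho/d\theta=\varepsilon\rho P/Q$. Hence the first return map is analytic and equals $\rho+\varepsilon\rho I(\rho)+O(\varepsilon^2)$, where
\begin{equation}\label{Mel}
I(\rho)=\int_0^{2\pi}\frac{P}{Q}(\rho\cos\theta,\rho\sin\theta)\,d\theta.
\end{equation}
The Implicit Function Theorem gives the following classical statement.

\begin{theorem}[Poincar\'e--Pontryagin]\label{PP}
If $I$ has $N$ simple zeros in the annulus, then for $|\varepsilon|>0$ small system \eqref{sys} has $N$ nested hyperbolic limit cycles, close to the corresponding circles.
\end{theorem}

The second tool is the identity of \cite[Lemma 3.1]{Fri}, which we state in terms of a quadratic form. We write $[x^j]$ for the coefficient of $x^j$. For integers $p,q\geqslant1$ let
\[
C_{pq}(z)=\sqrt{p/q}\,(1-z)\,[x^{q-1}]\frac{(1-x)^{p-1}}{(1-zx)^{p+1}}.
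\]
This is a polynomial of degree at most $q$ that vanishes at $z=1$. Given four sequences of variables $a=(a_1,a_2,\dots)$, $b$, $c$ and $d$, set
\[
\Psi_z(a,b)=\sum_{p,q}z^qC_{pq}(1/z)\,a_pb_q,\qquad \Lambda_p(a,b)=a_p+\sum_qC_{pq}(z)\,b_q,
\]
and
\begin{multline*}
\Phi_z(a,b,c,d)=\Psi_z(a,b)+\Psi_z(c,d)\\
+\sum_pz^p(a_pc_p+b_pd_p)+\sum_{p,q}z^pC_{pq}(z)(a_pd_q+c_pb_q).
\end{multline*}
We denote by $z\cdot a$ the sequence $(z^pa_p)_{p\geqslant1}$.

\begin{lemma}\label{Lemma1}
The coefficients of $\Psi_z$ and $\Phi_z$ are polynomials in $z$. Moreover,
\begin{enumerate}[label=(\roman*)]
\item $\Phi_1(a,b,c,d)=\sum_p(a_pc_p+b_pd_p)$;
\item $\Phi_{1/z}(z\cdot a,z\cdot b,z\cdot c,z\cdot d)=\Phi_z(a,d,c,b)$;
\item as formal power series in $z$,
\[
\Phi_z(a,b,c,d)=\Psi_z(a,b)+\Psi_z(c,d)+\sum_pz^p\Lambda_p(a,b)\Lambda_p(c,d).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion and (i) follow from $\deg C_{pq}\leqslant q$ and $C_{pq}(1)=0$. The substitution in (ii) preserves the coefficients $z^p$ of $a_pc_p$ and $b_pd_p$, and interchanges the coefficients $z^pC_{pq}(z)$ and $z^qC_{pq}(1/z)$. Interchanging $b$ and $d$ has the same effect, which proves (ii).

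After expanding the products, (iii) reduces to
\begin{equation}\label{orth}
\sum_{p\geqslant1}z^pC_{pq}(z)C_{pq'}(z)=z^q\delta_{qq'}.
\end{equation}
Since $(1-zx)(1-zy)-z(1-x)(1-y)=(1-z)(1-zxy)$, we have
\[
(1-z)^2\sum_{p\geqslant1}pz^p\frac{\big((1-x)(1-y)\big)^{p-1}}{\big((1-zx)(1-zy)\big)^{p+1}}=\frac{z}{(1-zxy)^2}=\sum_{q\geqslant1}qz^q(xy)^{q-1}.
\]
Taking the coefficient of $x^{q-1}y^{q'-1}$ and dividing by $\sqrt{qq'}$ gives \eqref{orth}.
\end{proof}

\section{Proof of the main results}\label{Sec3}

In a sequence of variables $\xi=(\xi_1,\xi_2,\dots)$ we give $\xi_p$ the \emph{weight} $p$. For a multi-index $\mu$ we write $\xi^\mu=\prod_p\xi_p^{\mu_p}$ and $\mu!=\prod_p\mu_p!$. The monomials of weight $w$ correspond to the partitions of $w$, so there are at most $e^{3\sqrt w}$ of them \cite[Theorem 14.5]{Apo}.

Consider a directed graph with $K$ vertices and $\nu$ edges from $i$ to $i'$ for each ordered pair of vertices $(i,i')$, loops included. Each edge $e$ has its own sequence of variables $\xi_e$ at its tail and its own sequence $\eta_e$ at its head. A \emph{network with parameters} $(K,\nu,W,B)$ assigns to each vertex $i$ a polynomial $A_i$ in the variables of the edge ends at $i$, with coefficients in $\mathbb{R}[T]$, in such a way that:
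\begin{itemize}
\item each $A_i$ is homogeneous for the weight, and the weights of the $A_i$ add up to at most $W$;
\item at most $B$ different powers of $T$ occur in each $A_i$.
\end{itemize}
The \emph{value} of the network is $\langle\prod_iA_i\rangle\in\mathbb{R}[T]$, where
\[
\langle A\rangle=\exp\Big(\sum_{e,p}\frac{\partial^2}{\partial\xi_{e,p}\,\partial\eta_{e,p}}\Big)A\,\Big|_{\xi=\eta=0}.
\]
Equivalently, $\langle\,\cdot\,\rangle$ is the $\mathbb{R}[T]$-linear map given by
\begin{equation}\label{pair}
\Big\langle\prod_e\xi_e^{\mu_e}\eta_e^{\mu'_e}\Big\rangle=
\begin{cases}
\prod_e\mu_e!&\text{if $\mu_e=\mu'_e$ for every $e$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The next lemma, a version of \cite[Lemma 4.1]{Fri}, halves the number of edges without increasing the weight.

\begin{lemma}\label{Lemma2}
If $\nu$ is even, then the value of a network with parameters $(K^2,\nu,W,B)$ is a sum of at most $2(W+1)^{2K}$ values of networks with parameters $(K,\nu K^2/2,W,B^K)$.
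\end{lemma}

\begin{proof}
Arrange the vertices in a $K\times K$ array and let $A=\prod_{i,j}A_{(i,j)}$. Decreasing $W$, we may suppose that $A$ has weight exactly $W$. For each ordered pair of vertices, color half of the edges red and half blue. Couple the red edges from $(i,j)$ to $(i',j')$ bijectively with the blue edges from $(i,j')$ to $(i',j)$.

In each couple, call $a$ and $c$ the variables at the tail and head of the red edge, and $b$ and $d$ those at the tail and head of the blue edge. Then $a,b$ lie in row $i$ and $c,d$ in row $i'$, while $a,d$ lie in column $j$ and $c,b$ in column $j'$. There are $\nu K^2/2$ couples for each $(i,i')$, and as many for each $(j,j')$. Let
\[
H(z)=\exp\Big(\sum_{\text{couples}}\Phi_z(\partial_a,\partial_b,\partial_c,\partial_d)\Big)A\,\Big|_{0},
\]
and define $\widetilde H(z)$ in the same way from $\Phi_z(\partial_a,\partial_d,\partial_c,\partial_b)$. Both are polynomials in $z$, and by Lemma~\ref{Lemma1}(i) the value of the network is $H(1)$. Only derivatives of total weight $W$ contribute, so Lemma~\ref{Lemma1}(ii) gives $\widetilde H(z)=z^WH(1/z)$. Therefore
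\begin{equation}\label{split}
H(1)=\sum_{0\leqslant s\leqslant W/2}[z^s]H+\sum_{0\leqslant s<W/2}[z^s]\widetilde H.
\end{equation}

To treat the first sum, take the rows as new vertices and replace each couple by one edge from $i$ to $i'$, with new variables $\xi$ and $\eta$. Put $z=\zeta^2$. By \eqref{pair} and Lemma~\ref{Lemma1}(iii),
\[
e^{\Phi_z(a,b,c,d)}=\Big\langle e^{\Psi_z(a,b)+\sum_p\zeta^p\xi_p\Lambda_p(a,b)}\;e^{\Psi_z(c,d)+\sum_p\zeta^p\eta_p\Lambda_p(c,d)}\Big\rangle,
\]
where the bracket acts on $\xi$ and $\eta$, coefficient by coefficient in $\zeta$. The first exponential in the bracket involves only variables of row $i$, and the second only variables of row $i'$.

For each row $i$, multiply all the exponentials attached to it, replace the old variables by the corresponding derivatives, apply the resulting operator to $\prod_jA_{(i,j)}$, and set the old variables equal to zero. This gives a formal series $\Gamma_i=\sum_{s\geqslant0}\zeta^s\Gamma_{i,s}$. Since different rows have disjoint sets of variables, $H(\zeta^2)=\langle\prod_i\Gamma_i\rangle$. Thus the first sum in \eqref{split} equals
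\[
\sum_{s_1+\dots+s_K\leqslant W}\Big\langle\prod_{i=1}^K\Gamma_{i,s_i}\Big\rangle.
\]
Each new variable of weight $p$ comes with a factor $\zeta^p$, and no negative powers of $\zeta$ occur. Hence $\Gamma_{i,s}$ is a polynomial whose monomials have weight at most $s$. Its coefficients are real linear combinations of those of $\prod_jA_{(i,j)}$, so it involves at most $B^K$ powers of $T$. Splitting each $\Gamma_{i,s_i}$ into homogeneous parts, we obtain at most $(W+1)^{2K}$ networks with the required parameters.

The second sum in \eqref{split} is treated in the same way, with columns in place of rows.
\end{proof}

We say that a Laurent polynomial has \emph{type} $(k,r,t)$ if it is a sum of at most $k$ products, each of at most $r$ real Laurent polynomials with at most $t$ terms. We use the same terminology for \emph{exponential sums}, that is, finite real linear combinations of functions $e^{\alpha u+\beta v}$ with $\alpha,\beta\in\mathbb{R}$.

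\begin{proposition}\label{Prop1}
There is $n_0$ such that for every $n\geqslant n_0$ and every $Y>0$ there is $G\in\mathbb{R}[T,Z,Z^{-1}]$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $[Z^0]G(T,Z)=\Theta_n(T,Y)$.
\item The exponents of $Z$ in $G$ have absolute value at most $\exp(48n/\gamma_n)$.
\item $G$ has type $(k,r,t)$, with $r\leqslant\ln n+2$ and $k,t\leqslant\exp(n/\gamma_n^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
All the estimates below hold for large $n$ and do not involve $Y$. Let $r$ be an even integer with $\ln n\leqslant r\leqslant\ln n+2$, and let $\ell$ be the largest integer such that $K=r^{2^\ell}\leqslant n^{1/4}$. Then $K>n^{1/8}$, and so
\begin{equation}\label{ell}
2^\ell>\frac{\ln n}{8\ln r}\geqslant\frac{\gamma_n^2}{16}.
\end{equation}
Let $w=\lceil n/K^2\rceil$, $\beta=2^w$ and $\sigma=w+\lceil K\log_2(2K)\rceil$. Since $K\leqslant n^{1/4}$,
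\begin{equation}\label{sigma}
K^2(\sigma+1)\leqslant2n.
\end{equation}

We first build a network with value $\Theta_n(T,Y)$. Write each integer $0\leqslant a<2^n$ in base $\beta$ as
\[
a=\sum_{i,l=0}^{K-1}d_{il}\beta^{i+Kl}=\sum_{i=0}^{K-1}\beta^ih_i(\beta^K),\qquad h_i(x)=\sum_{l=0}^{K-1}d_{il}x^l.
\]
The polynomials $h_i$ are determined by disjoint sets of binary digits of $a$. Hence they range independently over certain sets $\mathcal{D}_i$, each with at most $\beta^K$ elements. The square of $\sum_i\beta^ih_i$ has degree less than $2K$. By Lagrange interpolation there are real numbers $\lambda_j$, independent of $a$, such that
\begin{equation}\label{square}
a^2=\sum_{j=0}^{2K-1}\lambda_j\Big(\sum_{i=0}^{K-1}\beta^ih_i(j)\Big)^2.
\end{equation}
The integers $h_i(j)$ satisfy $0\leqslant h_i(j)<\beta(2K)^K\leqslant2^\sigma$. Choose distinct multi-indices $\mu(y)$, $0\leqslant y<2^\sigma$, of weight $(\sigma+1)^2$. They exist because each subset of $\{2,\dots,\sigma+1\}$ can be completed with ones to a partition of $(\sigma+1)^2$.

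Take the vertices $0,\dots,K-1$. For $0\leqslant i<K$ and $0\leqslant j<2K$, take an edge from $i$ to $j\bmod K$, with sequences of variables $\xi_{ij}$ and $\eta_{ij}$. Let $A_i=U_iV_iV_{i+K}$, where
\begin{align*}
U_i&=\sum_{h\in\mathcal{D}_i}(-T)^{\beta^ih(\beta^K)}\prod_{j=0}^{2K-1}\frac{\xi_{ij}^{\mu(h(j))}}{\mu(h(j))!},\\
V_j&=\sum_{0\leqslant y_0,\dots,y_{K-1}<2^\sigma}Y^{\lambda_j(\sum_i\beta^iy_i)^2}\prod_{i=0}^{K-1}\eta_{ij}^{\mu(y_i)}.
\end{align*}
By \eqref{pair} and \eqref{square}, this network has value $\Theta_n(T,Y)$. Its parameters are $(K,2,W,\beta^K)$, with $W=4K^2(\sigma+1)^2$.

Now apply Lemma~\ref{Lemma2} $\ell$ times. The edge multiplicity stays even because $r$ is even. We obtain $\Theta_n(T,Y)$ as a sum of at most $\big(2(W+1)^{2\sqrt K}\big)^\ell$ values of networks with $r$ vertices and $M=2K^2/2^\ell$ edges. Their weight is at most $W$, and at most $\beta^{K^2/r}\leqslant2^{2n/r}$ powers of $T$ occur at each vertex. By \eqref{ell} and \eqref{sigma},
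\begin{equation}\label{MW}
MW\leqslant\frac{32n^2}{2^\ell}\leqslant\frac{512n^2}{\gamma_n^2}.
\end{equation}

Fix one of these networks, call its polynomials $A_1,\dots,A_r$, and number its edges $e=1,\dots,M$. In a monomial that survives in \eqref{pair}, the two ends of $e$ have the same weight $w_e$, and $\sum_ew_e\leqslant W/2$. There are at most $(W+1)^M$ such vectors $(w_e)$. Fix one of them. Let $D_e\leqslant e^{3\sqrt{w_e}}$ be the number of multi-indices of weight $w_e$, and enumerate them by $\iota_e(\mu)\in\{0,\dots,D_e-1\}$. In each monomial of $A_i$ replace the factor belonging to each edge end at $i$ according to
\[
\xi_e^\mu\longmapsto\mu!\,Z^{\iota_e(\mu)D_1\cdots D_{e-1}},\qquad
\eta_e^\mu\longmapsto Z^{-\iota_e(\mu)D_1\cdots D_{e-1}}
\]
if $\mu$ has weight $w_e$, and by zero otherwise. Let $f_i(T,Z)$ be the result. By the uniqueness of mixed radix expansions,
\[
\sum_e\big(\iota_e(\mu_e)-\iota_e(\mu'_e)\big)D_1\cdots D_{e-1}
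\]
vanishes exactly when $\mu_e=\mu'_e$ for every $e$. Hence $[Z^0]f_1\cdots f_r$ is the contribution of the vector $(w_e)$ to the value of the network. Let $G$ be the sum of the products $f_1\cdots f_r$ over all the networks and all the vectors $(w_e)$. Then (i) holds.

The exponents of $Z$ in $f_1\cdots f_r$ have absolute value less than $\prod_eD_e$. By the Cauchy--Schwarz inequality and \eqref{MW},
\[
\ln\prod_eD_e\leqslant3\sum_e\sqrt{w_e}\leqslant3\sqrt{MW/2}\leqslant\frac{48n}{\gamma_n}.
\]
This proves (ii). Each vertex has $2M/r$ edge ends, whose weights add up to at most $W$. Since $r\geqslant\gamma_n^2\ln\ln n$, the logarithm of the number of terms of $f_i$ is at most
\[
\frac{2n}{r}+3\sqrt{\frac{2MW}{r}}\leqslant\frac{2n}{r}+\frac{96n}{\gamma_n\sqrt r}=o\Big(\frac{n}{\gamma_n^2}\Big).
\]
Finally, $M\leqslant2\sqrt n$, $W\leqslant16n^2$ and $\ell=O(\ln\ln n)$, so the logarithm of the number of products is $O(\sqrt n\ln n)$. This proves (iii).
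\end{proof}

The next lemma shows that a constant term can be computed by one real integral, with a weight that is again a truncated theta series. The cancellation in its proof is the one that produces the zeros of Jacobi's theta function.

\begin{lemma}\label{Lemma3}
Let $L\geqslant0$ be an integer, let $g\in\mathbb{R}[Z,Z^{-1}]$ have all its exponents in $[-L,L]$, and suppose that $2^{n'}\geqslant2L+2$. For $q,\kappa>0$ set
\[
\Omega_{q,\kappa}(v)=\big(q^{v/\kappa}-1\big)\,\Theta_{n'}\big(q^{-1/2}e^{2\kappa v},\,q^{1/2}e^{-\kappa^2}\big).
\]
Then
\[
\lim_{q\to0^+}\lim_{\kappa\to\infty}\frac{1}{\sqrt\pi}\int_{-\infty}^{\infty}g\big(q^{v/\kappa}\big)\,\Omega_{q,\kappa}(v)\,e^{-v^2}dv=[Z^0]g.
\]
\end{lemma}

\begin{proof}
Write $(Z-1)g(Z)=\sum_{a\geqslant-L}c_aZ^a$, and observe that $\sum_{a\geqslant1}c_a=[Z^0]g$. By \eqref{theta},
\[
e^{-v^2}\Theta_{n'}\big(q^{-1/2}e^{2\kappa v},q^{1/2}e^{-\kappa^2}\big)=\sum_{b=0}^{2^{n'}-1}(-1)^bq^{b(b-1)/2}e^{-(v-\kappa b)^2}.
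\]
Moreover,
\[
\frac1{\sqrt\pi}\int_{-\infty}^\infty q^{av/\kappa}e^{-(v-\kappa b)^2}dv=q^{ab}\exp\Big(\frac{a^2\ln^2q}{4\kappa^2}\Big).
\]
Hence the inner limit equals $\sum_ac_aS_a(q)$, where
\[
S_a(q)=\sum_{b=0}^{2^{n'}-1}(-1)^bq^{b(b-1+2a)/2}.
\]
If $a\geqslant1$, then every term with $b\geqslant1$ has a positive exponent, so $S_a(q)\to1$ as $q\to0^+$.

If $-L\leqslant a\leqslant0$, then $1-2a\leqslant2^{n'}-1$. The involution $b\mapsto1-2a-b$ of $\{0,\dots,1-2a\}$ preserves the exponent and changes the parity of $b$, so these terms cancel. The remaining terms have positive exponents, and thus $S_a(q)\to0$. The double limit is therefore $\sum_{a\geqslant1}c_a$.
\end{proof}

Given an exponential sum $F$, let
\[
J_F(u)=\int_{-\infty}^\infty F(u,v)\,e^{-v^2}dv.
\]
We say that a function \emph{changes sign $N$ times} if it takes nonzero values of alternating signs at some $N+1$ increasing points.

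\begin{proposition}\label{Prop2}
For every sufficiently large $n$ there is an exponential sum $F$ of type $(k,r,t)$ such that $J_F$ changes sign $2^n-1$ times and
\[
20\,k\,2^r\,r\,t\leqslant\exp(4000\,n/\gamma_n^2).
\]
\end{proposition}

\begin{proof}
As in \cite[Corollary 5.2]{Fri}, for $0\leqslant j<2^n$ we have
\begin{equation}\label{signs}
(-1)^j4^{-j^2}\Theta_n(16^j,1/4)=\sum_{a=0}^{2^n-1}(-1)^{a-j}4^{-(a-j)^2}\geqslant1-2\sum_{d\geqslant1}4^{-d}>0.
\end{equation}
Let $G$, of type $(k_1,r_1,t_1)$, be given by Proposition~\ref{Prop1} for $n$ and $Y=1/4$. Put
\[
L=\lfloor\exp(48n/\gamma_n)\rfloor,\qquad n'=\lceil70n/\gamma_n\rceil.
\]
Since $70\ln2>48$, we have $2^{n'}\geqslant2L+2$ for large $n$. Consider the exponential sum
\[
F(u,v)=G\big(e^u,q^{v/\kappa}\big)\,\Omega_{q,\kappa}(v).
\]
Apply Lemma~\ref{Lemma3} to the finitely many Laurent polynomials $G(16^j,Z)$. By \eqref{signs}, we can fix $q$ small and then $\kappa$ large so that $(-1)^jJ_F(j\ln16)>0$ for $0\leqslant j<2^n$.

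It remains to estimate the type of $F$. Let $G'$, of type $(k_2,r_2,t_2)$, be given by Proposition~\ref{Prop1} for $n'$ and $Y'=q^{1/2}e^{-\kappa^2}$. Here we use that $n_0$ does not depend on $Y$. Put $L'=\lfloor\exp(48n'/\gamma_{n'})\rfloor$. Interpolating the polynomial $Z^{L'}G'(T,Z)$ at $Z=1,\dots,2L'+1$, we find real numbers $c_j$ such that
\begin{equation}\label{interp}
\Theta_{n'}(T,Y')=[Z^0]G'(T,Z)=\sum_{j=1}^{2L'+1}c_jG'(T,j).
\end{equation}
Hence $F$ has type $(k,r,t)$ with
\[
k=(2L'+1)k_1k_2,\qquad r=r_1+r_2+1,\qquad t=\max\{t_1,t_2,2\}.
\]
Since $\ln n'\sim\ln n$, we have $\gamma_{n'}\sim\gamma_n$, and thus $\ln(2L'+1)\sim3360\,n/\gamma_n^2$. Also, $\ln k_1$ and $\ln t_1$ are at most $n/\gamma_n^2$, while $\ln k_2$, $\ln t_2$ and $r$ are $o(n/\gamma_n^2)$. Therefore $\ln(20k2^rrt)\leqslant(3362+o(1))\,n/\gamma_n^2$.
\end{proof}

We now turn the sign changes of $J_F$ into limit cycles, without expanding the products that define $F$.

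\begin{proposition}\label{Prop3}
Let $F$ be an exponential sum of type $(k,r,t)$, with $k,r,t\geqslant1$, such that $J_F$ changes sign $N\geqslant1$ times. Then there is a polynomial vector field of the form \eqref{Kol} with at most $20\,k\,2^r\,r\,t$ monomials and at least $N$ nested hyperbolic limit cycles in each open quadrant.
\end{proposition}

\begin{proof}
Let $u_0<\dots<u_N$ be points at which $J_F$ alternates in sign, and put $S=k2^r$ and $\alpha=\pi/S$. The parameters $R$, $\delta$, $\omega$, $\varepsilon$ and $D$ below are fixed in this order.

\smallskip
\emph{Step 1: from the line to a circular arc.} For $R>0$ let $E(u,v)=e^{2R(u-R)}$, $F_R(u,v)=F(u-R,v)$ and
\[
I_1(\rho)=\int_{-\alpha}^{\alpha}(EF_R)(\rho\cos\theta,\rho\sin\theta)\,d\theta.
\]
Fix $h\in\mathbb{R}$ and put $\rho=R+h$. The substitution $\theta=\tau/\rho$ shows that $\rho\,e^{-2Rh}I_1(\rho)$ equals
\[
\int_{-\alpha\rho}^{\alpha\rho}e^{-2R\rho(1-\cos(\tau/\rho))}\,F\Big(h-\rho\Big(1-\cos\frac\tau\rho\Big),\,\rho\sin\frac\tau\rho\Big)\,d\tau.
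\]
As $R\to\infty$, the integrand tends pointwise to $e^{-\tau^2}F(h,\tau)$. Since $1-\cos\theta\geqslant2\theta^2/\pi^2$ for $|\theta|\leqslant\pi$, its first factor is at most $e^{-\tau^2/5}$ once $R/\rho\geqslant1/2$. The argument of $F$ is at distance at most $|\tau|$ from $(h,0)$, so the second factor is bounded by $Ce^{C|\tau|}$, with $C$ independent of $R$. By dominated convergence the integral tends to $J_F(h)$. We fix $R$ so large that the radii $\rho_j=R+u_j$ are positive and $I_1$ alternates in sign at them. Let $\Delta$ be the closed disc of radius $\rho_N$ centered at the origin.

\smallskip
\emph{Step 2: from products to reciprocals.} By inclusion--exclusion, the sum
\[
\sum_{A\subset\{1,\dots,r\}}(-1)^{r-|A|}\Big(\sum_{l\in A}f_l\Big)^j
\]
vanishes for $j<r$ and equals $r!f_1\cdots f_r$ for $j=r$. Expanding geometric series we obtain, for continuous functions $f_l$ and uniformly on $\Delta$,
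\[
f_1\cdots f_r=\lim_{\delta\to0}\frac{1}{r!\,\delta^r}\sum_{A\subset\{1,\dots,r\}}\frac{(-1)^{r-|A|}}{1-\delta\sum_{l\in A}f_l}.
\]
After inserting constants, $F_R$ is a sum of exactly $k$ products of exactly $r$ factors. Apply the last formula to each product and fix $\delta$ small. We obtain constants $c_1,\dots,c_S$ and exponential sums $Q_1,\dots,Q_S$, positive on $\Delta$ and with at most $rt+1$ terms each, such that
\[
I_2(\rho)=\sum_{s=1}^S\int_{-\alpha}^{\alpha}\frac{c_sE}{Q_s}(\rho\cos\theta,\rho\sin\theta)\,d\theta
\]
alternates in sign at $\rho_0,\dots,\rho_N$.

\smallskip
\emph{Step 3: one sector for each summand.} Let $O_s$ be the rotation by the angle $-2\alpha s$. For $\omega>0$ define the exponential sums
\[
P=\sum_{s=1}^S\big(e^{\omega u}c_sE\big)\circ O_s,\qquad Q=\sum_{s=1}^S\big(e^{\omega u}Q_s\big)\circ O_s.
\]
On $\Delta$ we have $Q>0$, and $P/Q$ is at each point a convex combination of the values of $(c_sE/Q_s)\circ O_s$. In particular it is bounded independently of $\omega$. At a point with polar coordinates $(\rho,2\alpha s+\theta)$, where $\rho>0$ and $|\theta|<\alpha$, the number $u\circ O_{s'}=\rho\cos(\theta+2\alpha(s-s'))$ is strictly largest for $s'=s$. Hence $P/Q\to(c_sE/Q_s)\circ O_s$ at such points of $\Delta$ as $\omega\to\infty$. By dominated convergence, the function $I$ in \eqref{Mel} satisfies $I(\rho_j)\to I_2(\rho_j)$. We fix $\omega$ such that $I$ alternates in sign at $\rho_0,\dots,\rho_N$.

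Being analytic and nonconstant, $I$ has finitely many critical values on $[\rho_0,\rho_N]$. Replacing $P$ by $P-cQ$ replaces $I$ by $I-2\pi c$. For a suitable small $c$ the new function $I$ has a simple zero in each interval $(\rho_j,\rho_{j+1})$. Now $Q$ has at most $S(rt+1)$ terms and $P$ has at most $S(rt+2)$. By Theorem~\ref{PP}, we can fix $\varepsilon>0$ such that \eqref{sys} has $N$ nested hyperbolic limit cycles in the interior of $\Delta$.

\smallskip
\emph{Step 4: a polynomial system.} Given a positive integer $D$, replace the factors $u$ and $v$ that multiply $P$ and $Q$ in \eqref{sys} by $D(e^{u/D}-1)$ and $D(e^{v/D}-1)$. In every exponential of $P$ and $Q$, round the coefficients of $u$ and $v$ down to multiples of $1/D$. As $D\to\infty$, the new vector field converges to \eqref{sys} in the $C^1$ topology on $\Delta$. Hence for large $D$ it still has $N$ nested hyperbolic limit cycles. Its two components are exponential sums with at most
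\[
4S(2rt+3)\leqslant20\,k\,2^r\,r\,t
\]
terms in total.

The map $(x,y)=(e^{u/(2D)},e^{v/(2D)})$ is a diffeomorphism from $\mathbb{R}^2$ onto the open first quadrant. It turns each exponential into a Laurent monomial in $x^2$ and $y^2$, and $\dot x=x\dot u/(2D)$, $\dot y=y\dot v/(2D)$. Multiplying the vector field by a large power of $x^2y^2$, we obtain a polynomial system of the form \eqref{Kol} with the same number of terms and the same orbits in that quadrant. Since \eqref{Kol} is invariant under the reflections in both axes, each open quadrant contains a copy of the $N$ limit cycles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main2}]
Apply Proposition~\ref{Prop3} to the exponential sum given by Proposition~\ref{Prop2}, and recall that $\gamma_n^2=\ln n/\ln\ln n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main1}]
Given $m$ large, let
\[
n=\Big\lfloor\frac{\ln m\,\ln\ln m}{5000\,\ln\ln\ln m}\Big\rfloor.
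\]
Then $\ln n\sim\ln\ln m$ and $\ln\ln n\sim\ln\ln\ln m$, so $4000\,n\ln\ln n/\ln n\sim\frac45\ln m$. Thus the vector field of Theorem~\ref{Main2} has at most $m$ monomials. Its $4(2^n-1)$ hyperbolic limit cycles persist if we add new monomials with small coefficients until there are exactly $m$. Therefore
\[
\mathcal{H}^M(m)\geqslant4(2^n-1)\geqslant2^{n+1}\geqslant m^{\frac{\ln2}{5000}\cdot\frac{\ln\ln m}{\ln\ln\ln m}},
\]
and $(\ln2)/5000>10^{-4}$.
\end{proof}

\begin{remark}
If \eqref{interp} is applied directly to $\Theta_n$, and Proposition~\ref{Prop3} is used with $F=\Theta_n(e^u,1/4)$, then the number of monomials is $\exp(O(n/\gamma_n))$. This gives only $\mathcal{H}^M(m)\geqslant m^{c\sqrt{\ln\ln m/\ln\ln\ln m}}$. The effect of Lemma~\ref{Lemma3} is thus to square the exponent, up to a constant factor.
\end{remark}

\section{Further thoughts}\label{Sec4}

Theorem~\ref{Main1} does not determine the growth of $\mathcal{H}^M(m)$. We have not been able to prove an exponential lower bound, nor even one of the form $m^{(\ln m)^c}$. We also do not know whether $\mathcal{H}^M(m)$ is finite for every $m$. Finiteness for each fixed degree does not directly settle this, because $m$ does not bound the degree. For the same reason our examples give no new bound for $\mathcal{H}(n)$.

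The proof suggests two ways to go further. The first is to increase $\gamma_n$ in Proposition~\ref{Prop1}, which is used twice. The second is to produce the weight $\Omega_{q,\kappa}$ by another integration, instead of by the interpolation \eqref{interp}. This leads to a double integral, whereas a periodic orbit provides a single variable of integration, and we have found no way of realizing it in the plane with few monomials.

\begin{thebibliography}{99}

\bibitem{Apo} T. M. Apostol, \emph{Introduction to Analytic Number Theory}, Springer, New York, 1976.

\bibitem{BH} B. Boros and J. Hofbauer, \emph{Planar S-systems: permanence}, J. Differential Equations \textbf{266} (2019), 3787--3817.

\bibitem{BCG} C. A. Buzzi, Y. R. Carvalho and A. Gasull, \emph{Limit cycles for some families of smooth and non-smooth planar systems}, Nonlinear Anal. \textbf{207} (2021), 112298.

\bibitem{CL} C. J. Christopher and N. G. Lloyd, \emph{Polynomial systems: a lower bound for the Hilbert numbers}, Proc. Roy. Soc. London Ser. A \textbf{450} (1995), 219--224.

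\bibitem{Cla} Claude (Anthropic), \emph{A $2^{o(n)}$ time algorithm for 3-SAT}, preprint, 2026, Hexagon 2610.00577v1 (as cited in \cite{Fri}).

\bibitem{DMT} P. De Maesschalck and J. Torregrosa, \emph{Limit cycles and critical periods with non-hyperbolic slow-fast systems}, J. Differential Equations \textbf{433} (2025), 113307.

\bibitem{Fri} D. Frijio, \emph{A disproof of the $\tau$-conjecture for Newton polygons}, preprint, 2026, arXiv:2612.49731.

\bibitem{GPT} A. Gasull, R. Prohens and J. Torregrosa, \emph{Bifurcation of limit cycles from a polynomial non-global center}, J. Dynam. Differential Equations \textbf{20} (2008), 945--960.

\bibitem{GS} A. Gasull and P. Santana, \emph{On a variant of Hilbert's 16th problem}, 2024, arXiv:2405.04281.

\bibitem{Ger} A. Gerko (contributor), \emph{Superpolynomially many limit cycles in planar polynomial systems}, preprint, 2026, Hexagon 2612.06171v1 (as cited in \cite{Fri}).

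\bibitem{Lun} E. Lundberg, \emph{A quartic lower bound for the Hilbert number}, preprint, 2026, arXiv:2612.01169.

\bibitem{OAI1} OpenAI, \emph{Uniform bounds for planar polynomial limit cycles}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{OAI2} OpenAI, \emph{Arithmetic tensor geometry}, preprint, 2026 (as cited in \cite{Fri}).

\end{thebibliography}

\end{document}
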